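\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\newcommand\nl[2]{\|#2\|_{L^{#1}}}
\newcommand\sob[3]{\|#3\|_{W^{#1,#2}}}
\def\al{\alpha}\def\ep{\varepsilon}\def\la{\lambda}\def\La{\Lambda}
\def\om{\omega}\def\Om{\Omega}\def\ub{\overline u}
\def\R{\mathbb R}\def\C{\mathbb C}\def\A{\mathbb A}\def\PP{\mathbb P}
\def\XX{\mathcal X}\def\LL{\mathcal L}\def\ee{\mathbf e}\def\sv{\mathbf s}

\begin{document}

\title{The limit $\al\to0$ for the $\al$--Euler equations with $L^p$ vorticity:\\ optimal convergence and failure of selection}
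\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $\al$--Euler equations in a smooth bounded planar domain, with no-slip conditions and potential vorticity bounded in $L^p$, $1<p<\infty$. Busuioc and Iftimie proved that a subsequence converges to a solution of the Euler equations in $W^{s,p}$, $s<1/p$. We determine all the spaces $W^{s,r}$ in which convergence holds, and we reach $s=1/r$ after removing an explicit boundary layer. We then decide whether the subsequence is needed. For a residual set of data it is not. For a dense set of data it is, even though the initial potential vorticity is independent of $\al$ and lies in every $L^r$, $r<\infty$. It can also be taken nonnegative.
\end{abstract}

\section{Introduction}

Let $\Om\subset\R^2$ be a smooth bounded domain, possibly with holes. This paper is about the $\al$--Euler equations with the no-slip condition,
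\begin{equation}\label{ae}
\partial_t(u-\al\Delta u)+u\cdot\nabla(u-\al\Delta u)+\sum_j(u-\al\Delta u)_j\nabla u_j=-\nabla\pi,\quad \dive u=0,\quad u|_{\partial\Om}=0,
\end{equation}
and their relation, for small $\al$, with the Euler equations
\begin{equation}\label{euler}
\partial_t\ub+\ub\cdot\nabla\ub=-\nabla\overline\pi,\qquad\dive\ub=0,\qquad \ub\cdot n|_{\partial\Om}=0.
\end{equation}
In \eqref{ae} the transported quantity is the potential vorticity $q=\curl(u-\al\Delta u)$.

Convergence in $L^2$ towards $H^3$ solutions of \eqref{euler} was proved in \cite{LNTZ}. Busuioc and Iftimie \cite{BI} went down to $L^p$ vorticity. Fix $1<p<\infty$ and let $\XX^p$ be the space of divergence free fields in $W^{1,p}(\Om)$ tangent to the boundary. We call a family $(u_0^\al)_{0<\al\le1}$ \emph{admissible with limit} $\ub_0\in\XX^p$ if
\begin{itemize}
\item $u_0^\al\in W^{3,p}(\Om)$ is divergence free and vanishes on $\partial\Om$;
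\item $q_0^\al=\curl(u_0^\al-\al\Delta u_0^\al)$ is bounded in $L^p(\Om)$;
\item $u_0^\al$ is bounded in $L^2(\Om)$ and tends weakly to $\ub_0$ as $\al\to0$.
\end{itemize}
The basic example is the \emph{canonical family} $u_0^\al=(1+\al\A)^{-1}\ub_0$, where $\A$ is the Stokes operator. For this family $q_0^\al=\curl\ub_0$ for every $\al$.

\begin{theorem}[\cite{BI}]\label{old}
Let $(u_0^\al)$ be admissible, with $u_0^\al\to\ub_0$ in $L^2$ and $\al^{1/2}\nl2{\nabla u_0^\al}$ bounded. Then \eqref{ae} has a global solution $u^\al$. A subsequence converges in $L^\infty_{loc}([0,\infty);W^{s,p})$, for all $s<\frac1p$, to a solution of \eqref{euler} with datum $\ub_0$ and vorticity in $L^\infty(\R_+;L^p)$.
\end{theorem}

Since then, weak convergence for vortex sheet data has been obtained in the half plane \cite{BILL}. On the torus, Abbate, Crippa and Spirito \cite{ACS} proved strong convergence of $q^\al$ towards a Lagrangian, energy conserving solution. These results also extract a subsequence. For bounded vorticity the whole family converges, because the limit is unique \cite{BI,ACS}.

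Theorem \ref{old} leaves two questions. What is the best topology for the convergence? Can the subsequence be removed, at least for the canonical family? We answer both. Let $d$ be a smooth function on $\overline\Om$, positive in $\Om$ and equal to the distance to $\partial\Om$ near $\partial\Om$.

\begin{theorem}\label{main}
Let $1<p<\infty$ and let $(u_0^\al)$ be admissible with limit $\ub_0$. Every sequence $\al\to0$ has a subsequence along which the following holds, for some weak solution $\ub\in L^\infty(\R_+;\XX^p)$ of \eqref{euler} with datum $\ub_0$. All convergences are locally uniform in $t\ge0$.
\begin{itemize}
\item[(a)] If $1<r<\infty$, $0\le s\le\frac1r$ and $s<1+\frac2r-\frac2p$, then
\[
u^\al-(1-e^{-d/\sqrt\al})\,\ub\to0\quad\text{in }W^{s,r}(\Om).
\]
When $s<\frac1r$ we also have $u^\al\to\ub$ in $W^{s,r}(\Om)$. When $s=\frac1r$ we have instead $\liminf\sob sr{u^\al(t)-\ub(t)}\ge C^{-1}\|\ub(t)\|_{L^r(\partial\Om)}$ for every $t$.
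\item[(b)] The solution $\ub$ is Lagrangian. It conserves the energy and the circulation around each hole. If $q_0^\al$ converges in $L^p$, then $q^\al\to\curl\ub$ in $L^p$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{selection}
Let $1<p<\infty$.
\begin{itemize}
\item[(a)] For $\ub_0$ in a dense $G_\delta$ subset of $\XX^p$, Theorem \ref{main} holds without extraction, and $\ub$ is the same for all admissible families with limit $\ub_0$.
\item[(b)] Let $\al_n\to0$ be any sequence in $(0,1]$. There is a dense set of $\ub_0\in\XX^p$, with $\curl\ub_0\in\bigcap_{r<\infty}L^r$, for which the solutions $u^{\al_n}$ with canonical data have no limit in $\mathcal D'((0,t)\times\Om)$, for any $t>0$. Every element of $\XX^p$ with nonnegative vorticity is a limit of such data with nonnegative vorticity.
\end{itemize}
\end{theorem}

We make several comments. First, the range in Theorem \ref{main} is optimal. For $s\ge0$ and $1<r<\infty$, the convergence $u^\al\to\ub$ in $W^{s,r}$ holds for all admissible families \emph{if and only if}
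\[
s<\min\Bigl(\frac1r,\ 1+\frac2r-\frac2p\Bigr).
\]
Indeed, let $w\ne0$ be smooth, compactly supported and divergence free, let $x_0\in\Om$, and put $\ep=\sqrt\al$. For small $\al$ the data $\ep^{1-2/p}w((x-x_0)/\ep)$ are admissible with limit $0$, and they do not tend to $0$ in $W^{s,r}$ if $s\ge1+\frac2r-\frac2p$. Among the other values, $s>\frac1r$ is excluded by taking traces, as in \cite{BI}, and $s=\frac1r$ by part (a). To give an example, for $p=\frac43$ Theorem \ref{old} yields $L^r$ for $r<\frac83$ and $H^s$ for $s<\frac14$. We obtain $r<4$ and $s<\frac12$.

Second, Theorem \ref{selection}(b) is the principal result of the paper. It shows that in every smooth bounded domain, and for every finite $p$, the $\al$--regularization fails to select a solution of the Euler equations. The subsequence in Theorem \ref{old} cannot be removed, and it cannot even be chosen independently of the datum. We do not locate the exact threshold between $L^\infty$ and $\bigcap_{r<\infty}L^r$.

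Third, such a statement forces non-uniqueness for \eqref{euler}. With $L^p$ vorticity, this was proved with a force by Vishik \cite{V}, and recently without force by Choi \cite{Ch}, Coiculescu \cite{Co} and Hou, Qin, Song and Zhang \cite{HQSZ}. Non-uniqueness alone does not tell whether a given regularization of a fixed datum converges, and we do not use these works. Theorem \ref{main}(b) is the counterpart of \cite{ACS} in the presence of a wall. Theorem \ref{selection}(a) follows from a Baire argument of Lions \cite{L}, developed by Galeati \cite{Ga}.

Our proof of Theorem \ref{selection}(b) uses infinitely many nested octagons of concentrated vortices. The regular octagon is unstable \cite{H}: it splits into two squares, and either square can move outwards. We arrange that the choice made by one octagon dictates the choice of the next larger one. The regularization freezes the octagons smaller than $\sqrt\al$. The smallest active octagon then follows a slight bias written in the datum, and its choice travels up to the largest scale. Alternating the biases makes $u^\al$ oscillate. The picture of an error crossing infinitely many scales in finite time is due to Lorenz \cite{Lo}. Dependence on the position of the cutoff was used for passive scalars in \cite{CCS}. Our confinement estimate adapts the methods of \cite{MP,ISG}; see \cite{ALL} for the $\al$--Euler kernel.

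Section \ref{s2} collects known facts and two lemmas on vortices. Section \ref{s3} describes the boundary layer of the Stokes resolvent. In Section \ref{s4} we prove Theorems \ref{main} and \ref{selection}(a). The cascade is built in Section \ref{s5} and placed in $\Om$ in Section \ref{s6}.

\section{Notation and preliminary results}\label{s2}

We write $\ep=\sqrt\al$ and $x^\perp=(-x_2,x_1)$. Constants never depend on $\al$. For $0<s<1$, $W^{s,r}$ is the Sobolev--Slobodeckij space. The Leray projector $\PP$ is bounded on each $W^{k,p}$. We set $\A=-\PP\Delta$ and $J_\al=(1+\al\A)^{-1}$. By \cite{Gi} and interpolation, for $f=\PP f$,
\begin{equation}\label{res}
\nl p{J_\al f}+\ep\nl p{\nabla J_\al f}\le C\nl pf.
\end{equation}
Let $\Gamma_i(v)$ be the circulations of $v$ around the holes. The curl and the circulations of $v\in\XX^p$ can be prescribed freely, and (see \cite[Sections 2 and 3]{BI})
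\begin{equation}\label{dc}
\sob1pv\le C\Bigl(\nl p{\curl v}+\sum_i|\Gamma_i(v)|\Bigr).
\end{equation}

We take from \cite[Sections 4 and 5]{BI} the theory for fixed $\al$. A divergence free $u_0\in W^{3,p}$ vanishing on $\partial\Om$ gives a unique global solution of \eqref{ae}, bounded and weakly continuous in $W^{3,p}$. Put $v=(1+\al\A)u\in\XX^p$. Then $q=\curl v$ is transported by the flow $\Psi^\al_t$ of the Lipschitz field $u$. The circulations $\Gamma_i(v)$ and the energy $\int u\cdot v=\nl2u^2+\al\nl2{\nabla u}^2$ are conserved.

A \emph{weak solution} of \eqref{euler} is a field $\ub\in C([0,\infty);L^2)\cap L^\infty(\R_+;\XX^p)$ such that $\frac d{dt}\int\ub\cdot w=\int(\ub\cdot\nabla w)\cdot\ub$ for all $w\in\XX^p\cap C^\infty(\overline\Om)$. By extending its stream function, we extend $\ub$ to a compactly supported divergence free field in $L^\infty(\R_+;W^{1,p}(\R^2))$. By \cite{DL} this field has a measure preserving flow $\Psi_t$, and $f_0\circ\Psi_t^{-1}$ is the only bounded solution of the transport equation with bounded datum $f_0$. We call $\ub$ \emph{Lagrangian} if $\Psi_t$ preserves $\Om$ and $\curl\ub(t)=(\curl\ub_0)\circ\Psi_t^{-1}$ in $\Om$.

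The rest of this section is used only in Sections \ref{s5} and \ref{s6}. We identify $\R^2$ with $\C$ and set
\[
K(x)=\frac i{\bar x},\qquad K_\ep(x)=(1-\ep^2\Delta)^{-1}K(x)=\Bigl(1-\frac{|x|}\ep\mathsf K_1\Bigl(\frac{|x|}\ep\Bigr)\Bigr)K(x),
\]
where $\mathsf K_1$ is the modified Bessel function. Thus $K_\ep$ is odd, $x\cdot K_\ep(x)=0$, and
\begin{equation}\label{ker}
|K_\ep(x)|\le\min\Bigl(\frac1{|x|},\frac C\ep\Bigr),\qquad|\nabla^j(K_\ep-K)(x)|\le\frac{Ce^{-|x|/2\ep}}{|x|^{1+j}}\quad(j=0,1).
\end{equation}
A density $\rho\ge0$ \emph{moves in the field} $F$ if it is transported by a Lipschitz divergence free velocity equal to $K_\ep*\rho+F$. Means with respect to $\rho$ are written $\langle\cdot\rangle$. The \emph{centre} of $\rho$ is $X=\langle x\rangle$, and its \emph{radius} is the maximum of $|x-X|$ on its support. Since $K_\ep$ is odd, $X'=\langle F\rangle$.

\begin{lemma}\label{conf}
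Let $0<c<1$, $N\ge1$ and $c^N\le r\le10$. Let $\rho\ge0$ have mass at most $9$, initial radius at most $r$, and $\nl4\rho\le c^{-2N}$. Suppose that for $0\le t\le t_*\le1/c$ it moves in a field which is $D(t)$-Lipschitz on a disc containing its support. Put $H(t)=e^{2\int_0^tD}(r^3+rt)^{1/3}$. Then $\langle|x-X|^n\rangle\le C(n)H^n$ for all $n\ge1$, and the radius is at most $C(N)c^{-1/10}H$. The constants do not depend on $\ep$.
\end{lemma}

\begin{proof}
Take $X$ as origin and set $I_n=\langle|x|^n\rangle$, $G=e^{2\int_0^tD}$. We have $|F(x)-\langle F\rangle|\le D(|x|+I_1)$. Since $x\cdot K_\ep(x-y)=y\cdot K_\ep(x-y)$, for even $n$
\[
\bigl|(|x|^{n-2}x-|y|^{n-2}y)\cdot K_\ep(x-y)\bigr|\le(n-2)\min(|x|,|y|)\max(|x|,|y|)^{n-3}.
\]
Symmetrization gives $I_2'\le4DI_2$, so $I_1\le rG$. For even $n\ge4$ it gives $I_n'\le C(n)I_1I_{n-3}+2nDI_n$. Hence $(I_n^{3/n})'\le C(n)rG+6DI_n^{3/n}$, and the moment bounds follow.

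Let $R$ be the radius and $|x|=R$. For $|y|\le R/2$, the component of $K_\ep(x-y)$ along $x$ is at most $4|y|/R^2$. For the other $y$ we use $\int|f(y)||x-y|^{-1}dy\le C\nl4f^{2/3}\nl1f^{1/3}$. Thus, almost everywhere,
\[
R'\le2DR+36I_1R^{-2}+C(n)c^{-4N/3}(H/R)^{n/3}.
\]
Choose $n$ large in terms of $N$. Whenever $R\ge c^{-1/10}H$ we get
\[
(R/G)'\le36r(r^3+rt)^{-2/3}+C(N)c^{N+1}.
\]
The integral of the right-hand side over $[0,t]$ is at most $C(N)H/G$. It remains to integrate from the last time at which $R\le c^{-1/10}H$.
\end{proof}

Consider now eight point vortices of mass $1$ and one of mass $\gamma\ge0$. The positions $\zeta_j$, $j\in\mathbb Z/8$, of the former relative to the latter solve
\begin{equation}\label{pv}
\zeta_j'=\sum_{l\ne j}K(\zeta_j-\zeta_l)+\gamma K(\zeta_j)+\sum_lK(\zeta_l).
\end{equation}
Let $\eta=e^{i\pi/4}$ and write
\begin{equation}\label{xi}
\zeta_j=e^{i\varphi}\eta^j(1+\xi_j),\qquad\varphi'=\tfrac72+\gamma.
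\end{equation}
Then \eqref{pv} becomes $\xi'=V(\xi)+\gamma V_1(\xi)$ in $\C^8$, where $V_1(\xi)_j=i(1+\bar\xi_j)^{-1}-i(1+\xi_j)$. The field $V$ vanishes at $0$ and commutes with the shift $j\mapsto j+1$. Let $\LL=DV(0)$, a real-linear map. For $0\le m\le4$ let $E_m$ be the complex span of $(\eta^{mj})_j$ and $(\eta^{-mj})_j$, and let $\Pi_m$ be the orthogonal projection on $E_m$. Finally put
\[
\la=\sqrt8,\qquad\sv=((-1)^j)_j,\qquad\ee=(\la+i)\sv,\qquad\varpi=\tfrac12(\la^{-1}-i).
\]

\begin{lemma}\label{oct}
(i) Each $E_m$ is invariant under $\LL$. For $t\ge0$ the norm of $e^{t\LL}$ is $O(1+t)$ on $E_0+E_1+E_2$ and $O(e^{2t})$ on $E_3$. On $E_4$, $e^{t\LL}(x\sv)=e^{\la t}\re(\varpi x)\ee+O(|x|)$ for $x\in\C$.

(ii) For $a\in\R$ there is a unique solution $h_a$ of $\xi'=V(\xi)$ with $h_a(t)=ae^{\la t}\ee+O(e^{2\la t})$ as $t\to-\infty$. It is global. The corresponding configuration is invariant under multiplication by $i$. It satisfies $4\delta\le|\zeta_j|\le\sqrt2$ and $|\zeta_j-\zeta_l|\ge4\delta$ for $j\ne l$, with an absolute $\delta>0$.

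(iii) The function $P_a=\sum_j(-1)^j(1+h_{a,j})^4$ satisfies $|P_a|\le32$ and
\[
P_a(t)=\sgn(a)P_1(t+\la^{-1}\log|a|)\quad(a\ne0),\qquad P_1(t)=32(\la+i)e^{\la t}+O(e^{2\la t}).
\]
\end{lemma}

\begin{proof}
Differentiation gives
\[
(\LL\xi)_j=-\frac{7i}2\xi_j-i\sum_{l=1}^7\frac{\bar\xi_j-\eta^l\bar\xi_{j-l}}{(1-\eta^l)^2}-i\eta^{-j}\sum_l\eta^l\bar\xi_l.
\]
The sums $S_n=\sum_{l=1}^7(1-\eta^{nl})(1-\eta^l)^{-2}$ satisfy $S_1=S_9=\frac72$ and $S_{n+2}-2S_{n+1}+S_n=1$ for $1\le n\le7$. Hence $S_{1\pm m}=\frac72-\nu$, with $\nu=m(8-m)/2$. On $E_m$, $m\ne1$, the last sum in $\LL$ vanishes, and $\LL$ acts on $(\re\xi,\im\xi)$ by the matrix $\left(\begin{smallmatrix}0&\nu\\ \nu-7&0\end{smallmatrix}\right)$. The squares of its eigenvalues are $0,-6,\frac{15}4,8$ for $m=0,2,3,4$. On $E_1$, with $\xi_j=x\eta^j+y\eta^{-j}$, the linear system is $x'=-\frac{7i}2x$, $y'=-\frac{7i}2y-8i\bar x$. This proves (i).

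Near $t=-\infty$ we obtain $h_a$, and its uniqueness, by contraction in
\[
h(t)=ae^{\la t}\ee+\int_{-\infty}^te^{(t-s)\LL}(V(h)-\LL h)(s)\,ds.
\]
By uniqueness, the shift sends $h_a$ to $h_{-a}$, and $h_a(t+s)=h_{ae^{\la s}}(t)$. Shifting twice gives $\zeta_{j+2}=i\zeta_j$, so the last sum in \eqref{pv} vanishes. We are left with eight equal vortices, for which $\sum|\zeta_j|^2=8$ and $\prod_{j\ne l}|\zeta_j-\zeta_l|$ are conserved. These bound the mutual distances from above and below. Since $|\zeta_{j+2}-\zeta_j|=\sqrt2|\zeta_j|$, (ii) and (iii) follow.
\end{proof}

\section{Main estimate for the boundary layer}\label{s3}

In this section and the next, $\chi=e^{-d/\ep}$.

\begin{proposition}\label{layer}
For $v\in\XX^p$, the remainder $R_\al v=J_\al v-(1-\chi)v$ satisfies
\[
\nl p{R_\al v}+\ep\nl p{\nabla R_\al v}\le C\ep\sob1pv.
\]
\end{proposition}

\begin{proof}
Assume $\sob1pv=1$ and write $\|f\|_*=\nl pf+\ep\nl p{\nabla f}$. Extend $v$ to $W^{1,p}(\R^2)$, mollify at scale $\ep$, restrict to $\Om$ and apply $\PP$. This gives a smooth $w\in\XX^p$ with $\|v-w\|_*\le C\ep$ and $\sob kpw\le C\ep^{1-k}$ for $k=1,2,3$. By \eqref{res}, $\|R_\al(v-w)\|_*\le C\ep$.

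To treat $w$, set $U=w\cdot\nabla^\perp d$ and $g=w-U\nabla^\perp d$. Since $g$ vanishes on $\partial\Om$, Hardy's inequality gives $\nl p{g/d}\le C$. The field
\[
z=w-\ep\nabla^\perp\bigl((1-\chi)U\bigr)=(1-\chi)w+\chi g-\ep(1-\chi)\nabla^\perp U
\]
is divergence free and vanishes on $\partial\Om$. As $\chi d\le\ep$, we have $\|z-(1-\chi)w\|_*\le C\ep$. Next,
\begin{align*}
(1-\al\Delta)z-w={}&-\ep^2\Delta w-\ep\nabla^\perp(U-\ep^2\Delta U)\\
&+\ep\nabla^\perp\Bigl(\chi\bigl[(1-|\nabla d|^2+\ep\Delta d)U+2\ep\nabla d\cdot\nabla U-\ep^2\Delta U\bigr]\Bigr).
\end{align*}
This is $O(\ep)$ in $L^p$, because $|\nabla d|=1$ near the boundary. Applying $J_\al\PP$ and \eqref{res} gives $\|z-J_\al w\|_*\le C\ep$.
\end{proof}

\begin{lemma}\label{mult}
Let $1<r<\infty$, $0\le s\le\frac1r$, $s<s'<1$ and $f\in W^{s',r}$. Then $\sob sr{\chi f}\le C\sob{s'}rf$. If $s<\frac1r$, then $\chi f\to0$ in $W^{s,r}$ as $\al\to0$. If $s=\frac1r$, then $\liminf\sob sr{\chi f}\ge C^{-1}\|f\|_{L^r(\partial\Om)}$.
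\end{lemma}

\begin{proof}
The case $s=0$ is clear. For $s>0$ the $r$-th power of the seminorm of $\chi f$ is at most
\[
C\iint\chi(y)^r\frac{|f(x)-f(y)|^r}{|x-y|^{2+sr}}+C\int|f|^rk,\qquad k(x)=\int_\Om\frac{|\chi(x)-\chi(y)|^r}{|x-y|^{2+sr}}\,dy.
\]
The first term is bounded and tends to $0$. We always have $k\le C\ep^{-sr}$. The points with $d(y)\ge d(x)/2$ contribute at most $C\ep^{-sr}e^{-d(x)/2\ep}$ to $k(x)$, and the others at most $C\ep d(x)^{-1-sr}$. So $k\le C\ep(\ep+d)^{-1-sr}$. If $sr<1$, we conclude by the Hardy inequality $\nl r{d^{-s}f}\le C\sob srf$ (see \cite[Section 1.4.4]{Gr}) and dominated convergence.

Let $sr=1$. The upper bound holds because $\int_0^\infty\ep(\ep+t)^{-2}dt=1$ and the traces of $f$ on the curves $\{d=t\}$, $t$ small, are bounded in $L^r$ by $C\sob{s'}rf$. It is therefore enough to prove the lower bound for smooth $f$. For this, restrict the double integral defining the seminorm to $d(x)<\ep$, $2\ep<d(y)<3\ep$, $|x-y|<5\ep$. There $|\chi f(x)-\chi f(y)|\ge(e^{-1}-e^{-2})|f(x)|-O(\ep)$, and the result follows.
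\end{proof}

\section{Passing to the limit $\al\to0$}\label{s4}

\begin{proof}[Proof of Theorem \ref{main}]
Let $v^\al=(1+\al\A)u^\al$. Write $v^\al(0)=w^\al+Y^\al$, where $w^\al\in\XX^p$ has zero circulations and $Y^\al$ is curl free. By \eqref{dc}, $w^\al$ is bounded in $W^{1,p}\subset L^2$. The spectral theorem gives
\[
\nl2{J_1Y^\al}\le\nl2{J_\al Y^\al}\le\nl2{u_0^\al}+\nl2{w^\al}.
\]
The $Y^\al$ lie in a fixed finite dimensional space, so they are bounded. By the conservation laws and \eqref{dc}, $v^\al$ is bounded in $L^\infty(\R_+;\XX^p)$. The embedding $W^{1,p}\subset L^2$ is compact, so Proposition \ref{layer} yields, uniformly in time,
\begin{equation}\label{small}
\nl2{u^\al-v^\al}\to0,\qquad\al\nl2{\nabla u^\al}^2=\int u^\al\cdot(v^\al-u^\al)\to0.
\end{equation}

We drop the superscript for a moment and put $\om=\curl u$. Equation \eqref{ae} reads $\partial_tv+\PP((\om-\al\Delta\om)u^\perp)=0$. Let $w\in\XX^p$ be smooth. On $\partial\Om$ we have $u=0$, and both $\partial_nu$ and $w$ are tangent. Hence $u^\perp\cdot w$ vanishes there together with its gradient, and $\int\Delta\om\,u^\perp\cdot w=\int\om\Delta(u^\perp\cdot w)$. Moreover $\Delta u^\perp=-\nabla\om$ and $\int\om\nabla\om\cdot w=0$. Therefore
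\begin{equation}\label{weak}
\frac d{dt}\int v\cdot w=\int(u\cdot\nabla w)\cdot u+\al\int\om\,(2\nabla u^\perp:\nabla w+u^\perp\cdot\Delta w).
\end{equation}
The right-hand side is bounded, and its last term tends to $0$ by \eqref{small}. By the Arzel\`a--Ascoli theorem, a subsequence of $v^\al$ converges to some $\ub$ in $L^2$, locally uniformly in time. By \eqref{small} and \eqref{weak}, $\ub$ is a weak solution with datum $\ub_0$ and constant energy. Its circulations are constant because $v^\al(t)\rightharpoonup\ub(t)$ in $W^{1,p}$.

For $s,r$ as in (a), choose $s<s'<\min(1,1+\frac2r-\frac2p)$. The embedding $W^{1,p}\subset W^{s',r}$ is compact. So $v^\al\to\ub$ and $R_\al v^\al\to0$ in $W^{s',r}$, and the $\ub(t)$ lie in a compact subset of this space. Part (a) follows from Lemma \ref{mult} and the identity
\[
u^\al-(1-\chi)\ub=R_\al v^\al+(1-\chi)(v^\al-\ub).
\]

Let now $f_0\in L^\infty(\Om)$. Extended by zero, $f^\al=f_0\circ(\Psi_t^\al)^{-1}$ solves $\partial_tf^\al+\dive(u^\al f^\al)=0$ in $\R^2$ and is weakly equicontinuous in time. Any weak limit solves the transport equation with velocity $\ub$, so it equals $f_0\circ\Psi_t^{-1}$. Taking $f_0=1$ shows that $\Psi_t$ preserves $\Om$. All these functions have the same $L^2$ norm, so the convergence is strong. By density, locally uniformly in time,
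\begin{equation}\label{flow}
f_0\circ(\Psi^\al_t)^{-1}\to f_0\circ\Psi_t^{-1}\quad\text{in }L^r,\qquad\text{for all }f_0\in L^r,\ 1\le r<\infty.
\end{equation}
Strong convergence of unitary operators to a unitary operator implies that of their inverses. So $f\circ\Psi_t^\al\to f\circ\Psi_t$ in $L^2$, and hence in $L^{p'}$, for bounded $f$. Passing to the limit in $\int q^\al(t)f=\int q_0^\al\,f\circ\Psi^\al_t$ shows that $\ub$ is Lagrangian. The last assertion of (b) follows from \eqref{flow}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{selection}(a)]
Smooth fields $w_0$ are dense in $\XX^p$ and give global smooth solutions $w$ of \eqref{euler}. For an energy conserving weak solution $\ub$, testing with $w$ gives the usual estimate
\[
\nl2{\ub(t)-w(t)}\le\nl2{\ub_0-w_0}\exp\int_0^t\nl\infty{\nabla w}.
\]
See \cite[Chapter 4]{L} for these facts. Let $\mathcal U_n$ be the set of $\ub_0\in\XX^p$ such that, for some smooth $w_0$, the right-hand side at $t=n$ is less than $1/n$. This set is open and dense. A datum in $\bigcap_n\mathcal U_n$ has at most one energy conserving weak solution, so all limits in Theorem \ref{main} coincide.
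\end{proof}

\section{Construction of the cascade}\label{s5}

We work in the plane. Four parameters are chosen in this order: $N$, $\La\ge1000$ and $S$ large, then $c_0$ small. The constants $C_1,C_2,\dots$ are absolute. The constants in $O(\cdot)$ may depend on $N,\La,S$, and $o(1)$ tends to $0$ with $c_0$, uniformly in all later choices.

By Lemma \ref{oct}(iii), $I(z)=\int_\R e^{-zt}\overline{P_1(t)}\,dt$ is holomorphic and not identically zero in the strip $0<\re z<\la$. Its zeros are isolated, so we can take $\La$ as large as we wish with
\[
I:=I(z)\ne0,\qquad\text{where}\quad z=\frac\la\La+14i\Bigl(1-\frac1\La\Bigr).
\]
Put $\mu=\im z/\la\in[4.94,4.95]$ and $\varrho=e^{-8\pi/\mu}\in[0.006,0.007]$.

Let $b_k=\pm1$ be any signs, and let $(c_k)_{k\ge0}$ be any sequence with $c_k/2\le c_{k+1}\le c_k$. Define
\[
\ell_0=1,\qquad\ell_{k+1}=c_k\ell_k,\qquad\la\tau_k=-\sum_{j\ge0}\La^{-j}\log(|\varpi I|c_{k+j}^6),\qquad T_k=\tau_k+S.
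\]
We can then choose angles $\theta_k$ recursively so that
\begin{equation}\label{tune}
i\varpi I\,c_k^6\,e^{4i(\theta_k-\theta_{k+1})}e^{\la\tau_k-z\tau_{k+1}}=1.
\end{equation}
Since $\la\tau_k=\frac{6\La}{\La-1}\log\frac1{c_k}+O(1)$,
\begin{equation}\label{times}
c_k^{6.01}\le e^{-\la\tau_k}\le c_k^6,\qquad T_k\le2.2\log(1/c_k).
\end{equation}

The \emph{units of level $k$} are $\ell_k$ for length, $\La^{-k}$ for time and $\La^k\ell_k^2$ for mass. Passing to these units preserves the equation of motion and replaces $\ep$ by $\ep/\ell_k$. In these units, \emph{ring $k$} consists of eight \emph{cores} of mass $1$. Initially they are uniform on discs of radius $c_k^N$ centred at
\[
e^{i\theta_k}\eta^j(1+\xi_j),\qquad\xi=b_k\varrho e^{-\la\tau_k}\ee.
\]
\emph{Cluster $k$} is the sum of the rings of index at least $k$. Initially it has centre $0$ and radius at most $2$. Its mass is $8+\gamma_k$, with $\gamma_k=O(c_k^2)$. We let $\rho_0$ be cluster $0$. For $r>1$,
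\begin{equation}\label{Lr}
\nl r{\rho_0}^r\le8\sum_k\La^{kr}\ell_k^2c_k^{-2N(r-1)},
\end{equation}
and the ratio of consecutive terms is at most $\La^r4^{Nr}c_k^2$. So $\nl r{\rho_0}\le c_0^{-2N}$ if $c_0$ is small in terms of $r$. In the same way, cluster $k$ has $L^4$ norm at most $c_k^{-2N}$ in its own units.

Cores, rings and clusters keep their names as they are transported. In the units of level $k$, let $Y_k(t)$ be the centre of cluster $k$ and let $M_k(t)$ be the integral of $(x-Y_k)^4$ against its density. Let $\varphi_k(t)=\theta_k+(\frac72+\gamma_k)t$. The aim of this section is to show that all rings above the cutoff follow the bias of the last active one.

\begin{proposition}\label{cascade}
Let $\kappa\ge1$ and $\ep=\ell_\kappa c_\kappa^{1/2}$. Suppose that $\rho(0)=\rho_0$, and that on $[0,T_0]$ the density $\rho$ moves in a field which is $c_0^{6.9}$-Lipschitz on $B(Y_0(t),10)$. Then for every $k<\kappa$ there is $a_k$ with $0.98\le b_\kappa a_k\le1.02$ such that
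\begin{equation}\label{M}
M_k(t)=e^{4i\varphi_k(t)}P_{a_k}(t-\tau_k)+O(c_k^{1/10}),\qquad0\le t\le T_k.
\end{equation}
\end{proposition}

We assume these hypotheses until the end of the section. Fix $k\le\kappa$, use the units of level $k$, and drop the index $k$. In these units $\ep\le c^{1/2}$. We call cluster $k+1$ the \emph{inner cluster} and denote its centre by $X$. Let $X+\zeta_j$ be the centres of the cores of ring $k$, and define $\xi(t)$ by \eqref{xi}. Note that $Y-X=\sum\zeta_j/(8+\gamma)=O(|\xi|)$.

Let $F$ be the field in which cluster $k$ moves. We call it \emph{tame} if, for $t\le T$ and $|\zeta|\le10$,
\begin{gather*}
F(t,Y+\zeta)=A_1(t)\bar\zeta+A_2(t)\bar\zeta^2+A_7(t)\bar\zeta^7+G(t,\zeta),\\
|A_1|\le c^{3.95}e^{t/100},\qquad|A_2|\le c^{4.9},\qquad|A_7|\le c^{5.9},\qquad\Lip G(t,\cdot)\le c^{6.9}.
\end{gather*}
By \eqref{times} this implies $\Lip F\le c^{3.92}$. We call a time $t_*\le T$ \emph{regular} if, on $[0,t_*]$,
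\[
3\delta\le|\zeta_j|\le2,\qquad|\zeta_j-\zeta_l|\ge3\delta\quad(j\ne l),\qquad\int_0^{t_*}|\xi|\le1+\sup_{|a|\le2}\int_{-\infty}^S|h_a|.
\]

\begin{lemma}\label{ode}
Let $F$ be tame and $t_*$ regular. On $[0,t_*]$ the cores have radius at most $c^{10}$. The inner cluster has radius at most $c^{1/2}$, and it moves in a field with Lipschitz constant $O(|\xi|+c^3)$ on $B(X,c^{1/2})$. Moreover
\begin{equation}\label{eq}
\xi'=V(\xi)+\gamma V_1(\xi)+\sigma\sv+f_*+f_3+f,
\end{equation}
where $f_*\in E_0+E_1+E_2$, $f_3\in E_3$ and
\begin{gather*}
\sigma(t)=i\La c^6e^{4i\varphi(t)}\overline{M_{k+1}(\La t)}=O(c^{5.99}),\\
|f_*|\le C_1c^{3.95}e^{t/100}+c|\xi|,\qquad f_3=O(c^{4.9}),\qquad f=O(c^{6.9}+c^3|\xi|).
\end{gather*}
\end{lemma}

\begin{proof}
We assume the two bounds on the radii and improve them, so that they persist by continuity. By \eqref{ker}, each core moves in a field with an absolute Lipschitz constant $C_2$. Lemma \ref{conf} bounds its radius by $O(c^{-1/10}e^{2C_2T}(c^NT)^{1/3})$. By \eqref{times} this is $o(c^{10})$ for a large absolute $N$, which we now fix.

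By \eqref{ker}, in the interactions between different pieces we may replace $K_\ep$ by $K$ and each core by a point. The error is $O(c^{10})$ in $C^1$. The ring then induces at $X+y$ the velocity
\begin{equation}\label{ring}
\mathcal R(y)=\sum_lK(y-\zeta_l)=-i\sum_{n\ge0}\beta_n\bar y^n,\qquad\beta_n=\sum_l\bar\zeta_l^{\,-n-1}.
\end{equation}
For $\xi=0$ we have $\beta_0=\dots=\beta_6=0$. So on $B(0,\delta)$, $\mathcal R$ is the sum of a field vanishing to order $7$ at $0$ and a field of size $O(|\xi|)$ in $C^2$. This gives the stated Lipschitz constant, whose time integral is $O(1)$. Apply Lemma \ref{conf} to the inner cluster in the units of level $k+1$, where $H=O(T^{1/3})$. In the units of level $k$ its radius is then $O(c^{0.9}T^{1/3})=o(c^{1/2})$, and its moments about $X$ satisfy
\[
\langle|y|^n\rangle\le c^{n-0.01},\qquad1\le n\le7.
\]

The equations for the centres give
\[
\zeta_j'=\sum_{l\ne j}K(\zeta_j-\zeta_l)+\gamma\langle K(\zeta_j-y)\rangle-\langle\mathcal R(y)\rangle+F(X+\zeta_j)-\langle F(X+y)\rangle+O(c^{10}).
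\]
We compare this with \eqref{pv} and divide by $e^{i\varphi}\eta^j$. There are three kinds of terms.

First, $\langle y\rangle=0$, so $\langle\mathcal R\rangle=-\sum_lK(\zeta_l)+O(c^{1.99}|\xi|+c^{6.99})$. Also $\langle F\rangle=F(X)+O(c^{4.9})$. These errors do not depend on $j$. After division they lie in $E_1$, and we put them in $f_*$.

Second,
\[
\gamma\langle K(\zeta_j-y)\rangle=\gamma K(\zeta_j)+i\gamma\sum_{n=2}^4\langle\bar y^n\rangle\bar\zeta_j^{\,-n-1}+O(c^{6.99}).
\]
After division, the $n$-th term is $i\gamma\langle\bar y^n\rangle e^{in\varphi}\eta^{nj}+O(c^3|\xi|)$. Its main part lies in $E_n$ and is $O(c^{n+1.99})$. For $n=4$ it equals $\sigma\sv$, because $\gamma\langle y^4\rangle=\La c^6M_{k+1}(\La t)$.

Third, $F(X+\zeta_j)-F(X)$ gives $\sum_{n=1,2,7}A_n(e^{i\varphi}\eta^j)^{-n-1}+O(c^{6.9}+c^3|\xi|)$. The three terms of the sum lie in $E_2$, $E_3$ and $E_0$ respectively.
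\end{proof}

\begin{lemma}\label{tame}
If $\La$ exceeds an absolute constant, the field is tame at every level $k\le\kappa$.
\end{lemma}

\begin{proof}
Level $0$ is tame by hypothesis. Let level $k$ be tame, and write $t'=\La t\le T_{k+1}$. As long as $\xi$ is small, \eqref{eq} and Gronwall's lemma give $|\xi|\le C_3c^{3.95}e^{C_3t}$. If $\La\ge100C_3$, then
\[
|\xi|\le C_3c^{3.95}e^{t'/100}\le c^{3.92}.
\]
So all these times are regular. We may assume $C_3\ge\|\LL\|+1$. Projecting \eqref{eq} on $E_4$ gives $|\Pi_4\xi'|\le C_3|\Pi_4\xi|+O(c^{5.99})$, whence $|\Pi_4\xi|\le c^{5.9}$.

In \eqref{ring} we have $|\beta_n|\le C_4|\xi|$ for $n\le6$, and $|\beta_n|\le2^{n+4}$ for all $n$. In addition,
\[
\beta_3=e^{4i\varphi}\sum_l(-1)^l(1+\bar\xi_l)^{-4}=O(|\Pi_4\xi|+|\xi|^2)=O(c^{5.9}).
\]
In the units of level $k+1$, the coefficient of $\bar\zeta^n$ in \eqref{ring} is $-i\beta_nc^{n-1}/\La$. The ring therefore contributes at most $C_3C_4\La^{-1}c^{3.95}e^{t'/100}$ to the new $A_1$, $O(c^{4.92})$ to $A_2$, $O(c^6)$ to $A_7$, and $O(c^{6.92})$ to $\Lip G$.

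Now expand the polynomial part of $F$ about $X$ and change units. The field $F$ contributes at most $\La^{-1}c^{3.95}e^{t'/100}+O(c^{4.9})$ to $A_1$, $O(c^{5.9})$ to $A_2$, and $\La^{-1}c^{6.9}+O(c^{7.9})$ to $\Lip G$. Since $c\le2c_{k+1}$, the sum is tame for $\La$ large and $c_0$ small.
\end{proof}

We now fix $\La$. Define $t_1$ by $e^{\la(t_1-\tau)}=c^{1/4}$, and set
\begin{equation}\label{a}
a(t)=b_k\varrho+\re\Bigl(\varpi\int_0^te^{\la(\tau-s)}\sigma(s)\,ds\Bigr),\qquad a_k=a(t_1).
\end{equation}

\begin{lemma}\label{depart}
The time $t_1$ is regular and $|\xi|\le2c^{0.22}$ on $[0,t_1]$. If $|a_k|\le2$, then $T$ is regular and \eqref{M} holds.
\end{lemma}

\begin{proof}
Let $W(t)=c^{3.8}+c^{4.8}e^{2t}+c^{5.98}e^{\la t}$. By \eqref{times}, $e^{\la t_1}\le c^{-5.76}$, so $e^{2t_1}\le c^{-4.08}$ and $W\le2c^{0.22}$ on $[0,t_1]$. Assume $|\xi|\le W$ up to a time $t\le t_1$. This time is then regular.

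The operator $\LL+\gamma DV_1(0)$ preserves each $E_m$. Since $\gamma T^2=O(c)$, its exponential satisfies Lemma \ref{oct}(i) on $[0,T]$, with an additional error $O(ce^{\la t}|x|)$ on $E_4$. We apply Duhamel's formula to \eqref{eq} with this operator. The contributions are:
\begin{itemize}
\item from $\xi(0)$ and $\sigma\sv$: $a(t)e^{\la(t-\tau)}\ee+O(c^{5.9}+c^{6.9}e^{\la t})$;
\item from $f_*$: $O(T^2(c^{3.92}+cW))$;
\item from $f_3$: $O(c^{4.9}e^{2t})$;
\item from $f$ and the quadratic terms: $O(c^{6.8}e^{\la t}+c^{9.6}e^{4t}+c^{11.96}e^{2\la t})$, as $2<\la<4$.
\end{itemize}
Altogether,
\[
\xi(t)=a(t)e^{\la(t-\tau)}\ee+O\bigl(c^{3.9}+c^{4.9}e^{2t}+c^{1/2}W+W^2\bigr).
\]
The first term is $O(c^{5.99}e^{\la t})$, so the right-hand side is $o(W)$. The bound $|\xi|\le W$ thus holds up to $t_1$, and $\xi(t_1)=a_kc^{1/4}\ee+O(c^{0.44})$.

Suppose $|a_k|\le2$. Let $h(t)=h_{a_k}(t-\tau)$ and $w=\xi-h$. Then $w=O(c^{0.22})$ on $[0,t_1]$ and $w(t_1)=O(c^{0.44})$. As long as $|w|\le c^{1/10}$, the time is regular by Lemma \ref{oct}(ii), and
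\[
w'=\LL w+O\bigl((|h|+|w|)|w|+c\bigr).
\]
We have $\|e^{t\LL}\|=O(e^{\la t})$ and $\int(|h|+|w|)=O(1)$. Gronwall's lemma gives $w=O(c^{0.44}e^{\la(T-t_1)})=O(c^{0.19})$. So $|w|\le c^{1/10}$ up to time $T$. The configuration given by $h$ has fourfold symmetry, hence $Y-X=O(c^{1/10})$. Since the inner cluster has mass $O(c^2)$, we get $M_k=\sum\zeta_j^4+O(c^{1/10})$, and \eqref{M} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cascade}]
It remains to compute the $a_k$, starting from $k=\kappa$. By Lemmas \ref{ode} and \ref{depart}, for $t\le t_1$ the inner cluster moves in a field with Lipschitz constant $O(c^{0.22})$.

Let $k=\kappa$. In the units of level $\kappa+1$ we have $\ep=c^{-1/2}$. By \eqref{ker}, the velocity induced by the inner cluster is $O(c^{1/2})$. During the time $\La t_1=O(\log\frac1c)$, each of its particles therefore moves by $O(c^{0.2})$ relative to the centre. Since $M_{\kappa+1}(0)=O(c^6)$, we get $M_{\kappa+1}=O(c^{0.2})$ and $\sigma=O(c^{6.2})$. By \eqref{times} and \eqref{a},
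\begin{equation}\label{base}
a_\kappa=b_\kappa\varrho+o(1).
\end{equation}

Let $k<\kappa$ and suppose $0<|a_{k+1}|\le2$. Write $M_{k+1}(t')=e^{4i\varphi_{k+1}(t')}Q(t'-\tau_{k+1})$. Substitute $\La s=\tau_{k+1}+r$ in \eqref{a} and use \eqref{tune}. This gives
\[
a_k=b_k\varrho+\re\Bigl(\frac1I\int_{-\tau_{k+1}}^{\La t_1-\tau_{k+1}}e^{-zr}\,\overline{Q(r)}\,(1+O(c))\,dr\Bigr),
\]
where $O(c)$ accounts for $\gamma_k$ and $\gamma_{k+1}$ in the phases. The upper limit exceeds $S$. We compare this integral with
\[
\frac1I\int_\R e^{-zr}\overline{P_{a_{k+1}}(r)}\,dr=\sgn(a_{k+1})|a_{k+1}|^{z/\la}.
\]
The range $r<-\tau_{k+1}$ contributes $o(1)$ to the latter. On $[-\tau_{k+1},S]$ we use \eqref{M} at level $k+1$. The difference there is $O(c^{1/10}e^{\la\tau_{k+1}/\La})=o(1)$.

For $r\ge S$ we no longer follow ring $k+1$. At time $T_{k+1}$, cluster $k+1$ has radius at most $10$ in its own units. From then until $\La t_1$, the Lipschitz constant of the field in which it moves has integral at most $1$. Lemma \ref{conf} gives $|Q(r)|\le C_5(1+r)^{4/3}$, with $C_5$ absolute. We fix $S$ so that
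\[
|I|^{-1}\int_S^\infty e^{-\la r/\La}\bigl(C_5(1+r)^{4/3}+32\bigr)dr\le10^{-4}.
\]
For small $c_0$ we conclude that
\begin{equation}\label{rec}
|a_k-\Phi(a_{k+1})|\le\varrho+10^{-3}<0.01,\qquad\Phi(a)=\sgn(a)|a|^{1/\La}\cos(\mu\log|a|).
\end{equation}
The function $\Phi$ is odd and $\Phi(\varrho)=\varrho^{1/\La}\in[0.994,1]$. It maps both a neighbourhood of $\varrho$ and the interval $[0.98,1.02]$ into $[0.99,1.01]$. By \eqref{base}, \eqref{rec} and descending induction, $b_\kappa a_k\in[0.98,1.02]$ for all $k<\kappa$. Lemma \ref{depart} then gives \eqref{M}.
\end{proof}

\section{The subsequence cannot be removed}\label{s6}

We prove Theorem \ref{selection}(b). Let $w_0\in\XX^p$ be the field to be approximated. By \eqref{dc} we may assume that $\curl w_0$ is bounded and vanishes on a disc $B(x_0,5r_0)\subset\Om$. This reduction is made by truncation, so it preserves nonnegativity. Let $p_*=\max(p,4)$. Fix $c_0$ small enough for Section \ref{s5} and for the bound $\nl{p_*}{\rho_0}\le c_0^{-2N}$. Let $\ub_0$ have the same circulations as $w_0$ and
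\[
\curl\ub_0=\curl w_0+2\pi L\,\rho_0\Bigl(\frac{x-x_0}\ell\Bigr).
\]
We shall choose $L$ large, then $\ell\le r_0/10$ small, and then $(c_k)_{k\ge1}$ and $(b_k)$. The added vorticity is nonnegative. Its $L^{p_*}$ norm is at most $2\pi L\ell^{2/p_*}c_0^{-2N}$, which the choice of $\ell$ makes less than $1$ and as small as we please. So $\ub_0$ is arbitrarily close to $w_0$ in $\XX^p$.

Let $u^\al$ be the solution with canonical data, and let $\widetilde q^{\,\al}$ be the added vorticity transported by its flow. By \eqref{dc} and Proposition \ref{layer} with exponent $4$, we have $|u^\al|\le U$, where $U$ does not depend on $\al$ or on the remaining choices. For $t\le r_0/U$, the function $\widetilde q^{\,\al}$ is supported in $B(x_0,2r_0)$ and equals $q^\al$ on $B(x_0,4r_0)$. The field
\[
F=u^\al-\frac1{2\pi}K_\ep*\widetilde q^{\,\al}
\]
is uniformly bounded and divergence free, and $(1-\al\Delta)\curl F=0$ on $B(x_0,4r_0)$.

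We claim that $\Lip F\le C$ on $B(x_0,3r_0)$, with the same uniformity. The field $F_1=(1-\al\Delta)F$ is harmonic and bounded in $H^{-2}$ on $B(x_0,4r_0)$. All its derivatives are therefore bounded on smaller discs. The field $F_2=F-F_1$ and its derivatives solve $\Delta f=f/\al$. For this equation Caccioppoli's inequality holds with a constant independent of $\al$. So $F_2$ is bounded in $H^3(B(x_0,3r_0))$, which proves the claim.

Choose $L$ with $C/L\le c_0^{6.9}$ and $T_0/L\le r_0/U$, and then choose $\ell$. With $\ell$ and $1/L$ as units of length and time, the density $\widetilde q^{\,\al}/2\pi$ satisfies the hypotheses of Proposition \ref{cascade} whenever
\begin{equation}\label{hit}
\sqrt\al=\ell\,\ell_\kappa c_\kappa^{1/2}.
\end{equation}

We next adapt $(c_k)$ to the given sequence $\al_n$. Suppose $c_0,\dots,c_k$ are chosen. The intervals $[(c_k/2)^{m+1/2},(2c_k/3)^{m+1/2}]$, $m\in\mathbb N$, cover all small positive numbers. For large $n$ we can thus write $\sqrt{\al_n}=\ell\,\ell_{k+1}c^{m+1/2}$ with $c\in[c_k/2,2c_k/3]$. Put $\kappa=k+1+m$ and $c_{k+1}=\dots=c_\kappa=c$. Then $\al_n$ satisfies \eqref{hit}. Repeating this step gives increasing sequences $n_i$ and $\kappa_i$ linked by \eqref{hit}. It also gives $c_k\to0$, so $\curl\ub_0$ lies in every $L^r$, $r<\infty$, by \eqref{Lr}. Finally set $b_{\kappa_i}=(-1)^i$, and $b_k=1$ for the other $k$.

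By Lemma \ref{oct}(iii), there is an absolute $r_*>0$ such that $\sgn(a)\re(\varpi P_a(-r_*))\ge20e^{-\la r_*}$ for $0.98\le|a|\le1.02$. Since $c_0$ is small, Proposition \ref{cascade} shows that for $\al=\al_{n_i}$ and $k<\kappa_i$,
\begin{equation}\label{osc}
(-1)^i\re\Bigl(\varpi e^{-4i\varphi_k(\tau_k-r_*)}M_k(\tau_k-r_*)\Bigr)\ge10e^{-\la r_*}.
\end{equation}
(The $i$ in the exponential is the imaginary unit.) The phase $\varphi_k$ does not depend on $\al$. In the original variables, \eqref{osc} concerns the time $(\tau_k-r_*)/(L\La^k)$. This time tends to $0$ as $k\to\infty$, because $\tau_k$ grows at most linearly.

Suppose that $u^{\al_n}$ converges in $\mathcal D'((0,t)\times\Om)$, and fix $k$ such that this time is less than $t$. All limits given by Theorem \ref{main} along subsequences of $\al_n$ then agree on $[0,t]$, and so do their flows. By \eqref{flow}, the density of cluster $k$ converges in $L^1$ along the whole sequence. Hence $M_k(\tau_k-r_*)$ converges, which contradicts \eqref{osc}. Theorem \ref{selection} is proved. \qed

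\end{document}
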